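\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{constr}[prop]{Construction}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{expl}[prop]{Example}

\newcommand{\db}[1]{\{\!\{#1\}\!\}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\Diag}{Diag}

\title{Necklace Lie bialgebras from double brackets\\ and injectivity of the odd trace}
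\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perry found a variant of the necklace Lie bialgebra and related it, by an odd trace, to a quartic Batalin-Vilkovisky operator in any suitable symmetric monoidal $\Pi$-category. We extend this theorem to double brackets of any degree on any finite quiver, with necessary and sufficient conditions on the arrows. We answer his question on injectivity of the odd trace by constructing a category in which it is an isomorphism. We then classify the modifications that are defined arrow by arrow on all double quivers. The classical structure and Perry's are the only two of their kind, but further families appear once the cobracket may also act on single letters. Finally, an example over an Artinian ring shows that the double Jacobi identity alone does not suffice in the general theorem.
\end{abstract}

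\tableofcontents

\section{Introduction}
Cyclic paths in a double quiver span an involutive Lie bialgebra (IBL algebra) $(\cN,\br^-,\delta^-)$, the \textit{necklace Lie bialgebra} \cite{Gin,BLB,Sch}. Its two operations combine into a Batalin-Vilkovisky (BV) operator on $\ext\cN$. By work of Barannikov \cite{Bar} and Perry-Pulmann \cite{PP}, an odd trace carries this operator to a constant-coefficient BV operator on a variety of representations commuting with odd involutions. The corresponding result for surfaces is in \cite{ANPS}.

Perry \cite{Per} discovered a second IBL structure $(\br^+,\delta^+)$ on $\cN$, which duplicates the arrows that the classical operations delete. He constructed a commutative monoid $S\widetilde h^\vee$ of functions on a representation variety, internal to a symmetric monoidal $\Pi$-category $\cC$, with two BV operators $\tD^\pm$. His main theorem says that the odd trace
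\[
\otr:\ext\cN\to\underline{\cC}(1,S\widetilde h^\vee)
\]
intertwines $2\br^\pm-\delta^\pm$ with $\tD^\pm$. Three questions remain.
\begin{enumerate}
\item Can $\otr$ be injective? This is left open in \cite[\S6]{Per}, where the smallest kernel obtained is the ideal generated by the constant paths.
\item Both structures come from double brackets in the sense of Van den Bergh \cite{VdB}. For which other double brackets is the theorem true?
\item Is $(\br^+,\delta^+)$ the only modification of its kind, as suggested in \cite[\S1]{Per}?
\end{enumerate}
In this paper we answer all three. Injectivity is the tool for the other two, because it reduces the IBL axioms to a short calculation with generic matrices.

Several ingredients have a history. Our cobrackets are built from a map $\mu$ modelled on the self-intersection map for paths on a surface. The product rule for that map, and the description of cobrackets by divergences, can be found in \cite{AKKN}; Taniguchi \cite{Tan} obtains the cocycle property of such divergences from flat connections. Our category is a completion of a diagram category of a standard kind \cite{KL,BCK,MS,SS}, and the idea of using a universal diagram category here is Perry's. The closest classification results are those of Van den Bergh and Powell \cite[Prop.\ A.1]{Pow} for one variable, and of Fairon \cite[\S4]{Fai}, who treats double \textit{quasi}-Poisson brackets of bounded degree on the doubled one-arrow quiver and obtains formulas of a similar shape to ours.

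One would like every double Poisson bracket to satisfy our conditions for a suitable $\mu$. Over the ground rings allowed in \cite{Per} we show that this is false. Our counterexample uses nilpotent scalars, and we do not know whether there is one over a field. We do not address the surface analogue asked for in \cite{Per}.

\subsection*{Conventions}
The ground ring $R$ is commutative, with $2\in R^\times$. Quivers are finite, and paths are read from left to right. We write elements of a tensor square as $t'\otimes t''$, omitting the sum. Subscripts on a tensor indicate where its factors are placed; thus $(u\otimes v\otimes w)_{231}=w\otimes u\otimes v$. For symmetric monoidal $\Pi$-categories we follow \cite{BE} and \cite[\S2.3]{Per}. In particular $\underline{\cC}$ is the supercategory of even and odd maps, and \textit{$\otimes$-cocomplete} means that small colimits exist and $\otimes$ preserves them in each variable.

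\subsection*{Outline and Summary of results}
In \S\ref{sec:prelim} we define a \textit{necklace datum} on a quiver. It consists of a double bracket and a \textit{diagonal term}, which tells the cobracket what to do with a single letter. A datum determines operations $\br$ and $\delta$ on $\cN$. The structures $(\br^\pm,\delta^\pm)$ have diagonal term zero.
\medskip

In \S\ref{sec:operator} we attach to every datum an odd second order operator $\tD$ on $S\widetilde h^\vee$, and show that $\otr$ intertwines $2\br-\delta$ with $\tD$ (Theorem \ref{thm:intertwine}). In \S\ref{sec:inj} we construct a category $\cC_0$, depending only on the set of vertices, for which
\[
\otr:\ext\cN\longrightarrow\underline{\cC}_0(1,S\widetilde h^\vee)\quad\textit{is an isomorphism}
\]
(Theorem \ref{thm:iso}).
\medskip

The general form of Perry's theorem is proved in \S\ref{sec:criterion}. The operator $\tD$ is a BV operator in every category if and only if five explicit expressions vanish on arrows. This happens if and only if $(\cN,\br,\delta)$ is an IBL algebra and remains one when inert arrows are added (Theorem \ref{thm:main}).
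\medskip

In \S\ref{sec:local} we consider data given by the same formula on every pair $a,\overline a$ in every double quiver. Over a field, and with no bound on the degree, we list the double brackets that yield a Lie algebra, and show that each extends to an IBL structure (Theorem \ref{thm:class}). The list contains the family
\[
\db{a,\overline a}=(\lambda e_{t(a)}+\nu\,\overline aa)\otimes(\lambda e_{s(a)}+\nu\,a\overline a),
\]
which joins the classical bracket to Perry's. If no diagonal term is allowed, only these two survive (Theorem \ref{thm:unique}).
\medskip

Finally, \S\ref{sec:counter} gives a cubic double Poisson bracket for which no diagonal term works (Theorem \ref{thm:counter}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Necklace data}
Let $\Gamma$ be a quiver, not necessarily a double. Write $A=R\Gamma$ for its path algebra and $e_i$ for the constant paths. The module $\cN=A/[A,A]$ is free on the cyclic paths, and $|w|$ denotes the class of $w\in A$.

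A \textit{double bracket} \cite{VdB} is a linear map $\db{-,-}:A\otimes A\to A\otimes A$ that vanishes when an argument is some $e_i$ and satisfies
\[
\db{v,u}=-\db{u,v}_{21},\qquad
\db{u,vw}=\db{u,v}'\otimes\db{u,v}''w+v\db{u,w}'\otimes\db{u,w}''.
\]
It is determined by its values $\db{a,b}\in e_{s(b)}Ae_{t(a)}\otimes e_{s(a)}Ae_{t(b)}$ on arrows, which are subject only to antisymmetry. Put $T(u,v,w)=\db{u,\db{v,w}'}\otimes\db{v,w}''$ and
\begin{equation}\label{eq:J}
\sJ(u,v,w)=T(u,v,w)+T(v,w,u)_{231}+T(w,u,v)_{312}.
\end{equation}
The double bracket is \textit{Poisson} if $\sJ=0$, and it suffices to check this on arrows. For any double bracket, each $f=|u|\in\cN$ defines a derivation $X_f$ of $A$, and there is an antisymmetric bracket on $\cN$:
\[
X_f(v)=\db{u,v}'\db{u,v}'',\qquad \br(f,|v|)=|X_f(v)|.
\]

\begin{defn}
A \textbf{necklace datum} on $\Gamma$ is a double bracket together with a \textbf{diagonal term}, that is, an element
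\[
\mu(a)=f_a\otimes g_a\in\cN\otimes e_{s(a)}Ae_{t(a)}
\]
for each arrow $a$ (a sum is understood).
\end{defn}

We extend $\mu$ to a map $A\to\cN\otimes A$ by $\mu(e_i)=0$ and
\[
\mu(a_1\cdots a_n)=\sum_if_{a_i}\otimes a_1\cdots g_{a_i}\cdots a_n
+\sum_{i<j}|a_{i+1}\cdots a_{j-1}p_{ij}|\otimes a_1\cdots a_{i-1}q_{ij}a_{j+1}\cdots a_n,
\]
where $p_{ij}\otimes q_{ij}=\db{a_i,a_j}$. Equivalently, with $A$ multiplying the second factor,
\begin{equation}\label{eq:mu}
\mu(uv)=\mu(u)v+u\mu(v)+|\db{u,v}'|\otimes\db{u,v}''.
\end{equation}
The cobracket $\delta:\cN\to\ext^2\cN$ is $\delta|w|=\mu(w)'\wedge|\mu(w)''|$. It is well defined, since with indices read cyclically
\begin{equation}\label{eq:delta}
\delta|a_1\cdots a_n|=\sum_if_{a_i}\wedge|g_{a_i}a_{i+1}\cdots a_{i-1}|
+\frac12\sum_{i\neq j}|a_{i+1}\cdots a_{j-1}p_{ij}|\wedge|a_{j+1}\cdots a_{i-1}q_{ij}|.
\end{equation}
We identify $f\wedge g$ with $\frac12(f\otimes g-g\otimes f)$.

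\begin{expl}\label{ex:pm}
Let $\Gamma=\overline Q$ be a double quiver. Put $\langle a,\overline a\rangle=1=-\langle\overline a,a\rangle$ for arrows $a$ of $Q$, and let all other pairings be zero. The double brackets
\[
\db{a,b}^-=\langle a,b\rangle\,e_{t(a)}\otimes e_{t(b)},\qquad\db{a,b}^+=\langle a,b\rangle\,ba\otimes ab,
\]
with diagonal term zero, give the operations $(\br^\pm,\delta^\pm)$ of \cite{Per}.
\end{expl}

\subsection{Odd second order operators}\label{sec:koszul}
We recall some formulas from \cite{Kos}. Let $\Delta$ be an odd differential operator of order $\leq2$ that kills the unit. Its bracket
\begin{equation}\label{eq:bracket}
\{f,g\}=\Delta(fg)-\Delta(f)g-(-1)^{\deg f}f\Delta(g)
\end{equation}
is an odd graded-symmetric biderivation. The square $\Delta^2=\frac12[\Delta,\Delta]$ has order $\leq3$. Put $\Phi^1=\Delta^2$ and
\[
\Phi^{n+1}(\dots,g,h)=\Phi^n(\dots,gh)-\Phi^n(\dots,g)h-(-1)^{\deg g\deg h}\Phi^n(\dots,h)g.
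\]
For even arguments, expanding gives
\begin{equation}\label{eq:phi}
\begin{split}
\Phi^2(f,g)&=\Delta\{f,g\}+\{\Delta f,g\}+\{f,\Delta g\},\\
\Phi^3(f,g,h)&=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\},
\end{split}
\end{equation}
and in general one inserts Koszul signs. These identities hold for commutative monoids in any symmetric monoidal $\Pi$-category $\cC$. If $\cC$ is $\otimes$-cocomplete, then by \cite[\S2.3]{Per} restriction identifies differential operators of order $\leq k$ on a free commutative monoid $Sx$ with $\underline\cC(S^{\leq k}x,Sx)$. Hence $\Delta^2=0$ on $Sx$ if and only if $\Phi^1,\Phi^2,\Phi^3$ vanish on generators.

Given a necklace datum, let $\Delta=2\br-\delta$ be the odd second order operator on $\ext\cN$ with
\[
\Delta1=0,\qquad\Delta f=-\delta f,\qquad\{f,g\}=2\br(f,g)\qquad(f,g\in\cN).
\]
On arguments in $\cN$, the equation $\Phi^3=0$ is the Jacobi identity, $\Phi^2=0$ is the cocycle condition, and the two components of $\Phi^1=0$ are coJacobi and involutivity; compare \cite[Prop.\ 2.3]{PP}. This holds over any $R$, because $\cN$ is free and so $\ext^n\cN$ embeds in $\cN^{\otimes n}$ by antisymmetrisation. Thus $\Delta^2=0$ exactly when $(\cN,\br,\delta)$ is an IBL algebra.

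\subsection{Generic matrices}\label{sec:matrices}
By a \textit{triple} $(\cC,c,\iota)$ we mean a $\otimes$-cocomplete symmetric monoidal $\Pi$-category with a dualisable object $c_i$ and an odd involution $\iota_i$ of $c_i$ for each vertex $i$. We put $c=\bigoplus_ic_i$, and from now on use only the total involution $\iota$ of $c$.

For an arrow $a$, maps $c_{s(a)}\to x\otimes c_{t(a)}$ correspond by duality to maps $h_a^\vee:=c_{s(a)}\otimes c_{t(a)}^\vee\to x$. Those that supercommute with $\iota$ correspond to the maps that factor through a coequaliser $\widetilde h_a^\vee$, the one introduced in \cite[\S4]{Per}. Put
\[
\widetilde h^\vee=\bigoplus_a\widetilde h_a^\vee,\qquad\cO=S\widetilde h^\vee,\qquad E_n=\underline\cC(c^{\otimes n},\cO\otimes c^{\otimes n}).
\]
Composition and the product of $\cO$ make $E_n$ a superalgebra, whose elements we view as matrices with entries in $\cO$. The algebra $E_0=\underline\cC(1,\cO)$ maps to its supercentre. For $F\in E_1$ let $F_k\in E_n$ be $F$ acting in slot $k$; in particular $\iota_k$ now has this meaning. Elements in different slots supercommute. Let $P_{kl}$ be the symmetry exchanging two slots, and $\tr_k$ the categorical trace over slot $k$. This partial trace is linear on both sides over elements in the other slots, and
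\[
P_{12}F_1=F_2P_{12},\qquad\tr_1P_{12}=\tr_2P_{12}=1,\qquad\tr(FG)=(-1)^{\deg F\deg G}\tr(GF).
\]

The map $\widetilde h_a^\vee\to\cO$ gives an even element $\hat a\in E_1$ that commutes with $\iota$. Let $\hat e_i$ be the projection to $c_i$, and extend to $A$ by $\widehat{uv}=\hat v\hat u$. Perry's \textit{odd trace} is the superalgebra map
\[
\otr:\ext\cN\to E_0,\qquad\otr|w|=\tr(\hat w\iota).
\]
Since $\tr(\hat w)=\tr(\hat w\iota\iota)=-\tr(\iota\hat w\iota)=-\tr(\hat w)$, we have
\begin{equation}\label{eq:even}
\tr(\hat w)=0\qquad(w\in A).
\end{equation}
We extend the hat to a map $\ext\cN\otimes A^{\otimes n}\to E_n$ by $\xi\otimes u\otimes v\otimes\cdots\mapsto\otr(\xi)\,\hat u_1\hat v_2\cdots$.

An odd operator $\Delta$ on $\cO$ acts on $E_n$ by postcomposition with $\Delta\otimes\mathrm{id}$, and commutes with partial traces. If $M$ is \textit{constant}, meaning that it comes from an endomorphism of $c^{\otimes n}$, then $\Delta(FM)=\Delta(F)M$ and $\Delta(MF)=(-1)^{\deg M}M\Delta(F)$. We define $\{F,G\}$ by \eqref{eq:bracket}. Symmetry of the bracket, the Leibniz rule and \eqref{eq:phi} remain valid for matrices when different arguments occupy different slots: they are then the identities for $\cO$, transposed by duality.

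\section{The operator attached to a necklace datum}\label{sec:operator}
Fix a necklace datum and a triple. The role of the chord in \cite{Per} is played by the odd Casimir element of the queer Lie superalgebra,
\[
\Omega_{12}=(\iota_2-\iota_1)P_{12}.
\]
\begin{lem}\label{lem:omega}
The element $\Omega_{12}$ anticommutes with $\iota_1$ and $\iota_2$, and
\[
\Omega_{21}=-\Omega_{12},\qquad\Omega_{12}\hat w_1=\hat w_2\Omega_{12},\qquad\Omega_{12}^2=-2,\qquad
\Omega_{12}\Omega_{23}=\Omega_{23}\Omega_{31}=\Omega_{31}\Omega_{12}.
\]
\end{lem}
\begin{proof}
We have $\Omega_{12}\iota_1=(1-\iota_1\iota_2)P_{12}=-\iota_1\Omega_{12}$, and symmetrically for $\iota_2$. The next two claims are immediate, and $\Omega_{12}^2=-(\iota_2-\iota_1)^2=-2$. Lastly,
\[
\Omega_{12}\Omega_{23}=(\iota_2-\iota_1)(\iota_3-\iota_1)P_{12}P_{23}=(1+\iota_1\iota_2+\iota_2\iota_3+\iota_3\iota_1)P_{12}P_{23}
\]
is invariant under cyclic relabelling.
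\end{proof}

\begin{constr}\label{con:delta}
Let $\tD$ be the odd second order operator on $\cO$ such that, for all arrows $a,b$,
\[
\tD1=0,\qquad\tD\hat a=-\otr(f_a)\,\widehat{g_a},\qquad\{\hat a_1,\hat b_2\}=\widehat{\db{a,b}}\,\Omega_{12}.
\]
The right hand sides supercommute with $\iota$ in each slot, so they define odd maps out of $\widetilde h_a^\vee$ and $\widetilde h_a^\vee\otimes\widetilde h_b^\vee$. The last one is symmetric, because both the double bracket and $\Omega$ are antisymmetric. These formulas therefore specify an odd map $S^{\leq2}\widetilde h^\vee\to\cO$, and so $\tD$ exists and is unique.
\end{constr}

For the data of Example \ref{ex:pm} this is the construction of $\tD^\pm$ in \cite[\S4]{Per}, written in matrix notation.

\begin{lem}\label{lem:calc}
For all $u,v\in A$ and $f\in\cN$,
\[
\{\hat u_1,\hat v_2\}=\widehat{\db{u,v}}\,\Omega_{12},\qquad
\tD\hat u=-\widehat{\mu(u)},\qquad
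\{\otr f,\hat v\}=2\widehat{X_f(v)}.
\]
\end{lem}
\begin{proof}
The first formula holds for arrows and constant paths. The Leibniz rule reads
\[
\{\hat u_1,\hat w_2\hat v_2\}=\hat w_2\{\hat u_1,\hat v_2\}+\{\hat u_1,\hat w_2\}\hat v_2 .
\]
As $\Omega_{12}\hat v_2=\hat v_1\Omega_{12}$, this matches the rule for $\db{u,vw}$. The formula follows by induction and symmetry.

Now write $\db{u,v}=p\otimes q$. We have $\widehat{uv}=\tr_2(P_{12}\hat u_1\hat v_2)$, so by \eqref{eq:even}
\[
\tD\widehat{uv}-\hat v\,\tD(\hat u)-\tD(\hat v)\,\hat u
=\tr_2(P_{12}\hat p_1\hat q_2\Omega_{12})
=\tr_2\big(\hat q_1\hat p_2(\iota_1-\iota_2)\big)=-\otr|p|\,\hat q.
\]
Comparison with \eqref{eq:mu} proves the second formula by induction. For the third,
\[
\{\otr|u|,\hat v\}=-\tr_1\big(\iota_1\hat p_1\hat q_2\Omega_{12}\big)
=\tr_1\big((1+\iota_2\iota_1)\hat q_2\hat p_1P_{12}\big)=\hat q\hat p+\iota\hat q\iota\hat p=2\widehat{pq}.\qedhere
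\]
\end{proof}

\begin{thm}\label{thm:intertwine}
For every necklace datum and every triple, $\tD\circ\otr=\otr\circ\Delta$, where $\Delta=2\br-\delta$.
\end{thm}
\begin{proof}
Multiply the last two formulas of Lemma \ref{lem:calc} on the right by $\iota$ and take traces. This gives $\tD\otr f=-\otr\delta f$ and $\{\otr f,\otr g\}=2\otr\br(f,g)$ for $f,g\in\cN$. The claim thus holds on $\ext^{\leq2}\cN$. Both operators have order $\leq2$ and $\otr$ is multiplicative, so it holds everywhere.
\end{proof}

\section{Injectivity of the odd trace}\label{sec:inj}
The difficulty pointed out in \cite[\S6]{Per} is to keep the odd scalars $\otr|e_i|$ from vanishing. We use diagram categories in which the values of closed loops can be prescribed.

\begin{constr}\label{con:diag}
Let $B$ be a superalgebra, $\Lambda$ a commutative superalgebra, and $\tau:B\to\Lambda$ an even linear map that vanishes on supercommutators. The supercategory $\Diag(B,\tau)$ has as objects the finite words in $\uparrow$ and $\downarrow$. Its morphisms $x\to y$ form the supermodule
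\[
\bigoplus_M\Lambda\otimes B^{\otimes M}.
\]
Here $M$ runs over the ways of joining the letters of $x$ and $y$ in pairs by oriented strands compatible with the arrows, and there is one factor $B$ for each strand.

To compose, stack the matchings. Each component of the result is an interval or a circle. If its labels are $b_1,\dots,b_r$ in the order of travel, form the product $b_r\cdots b_1$. For an interval, this product is the new label. For a circle, apply $\tau$ to it and multiply the result into $\Lambda$. All rearrangements of factors use the symmetry of supermodules. The starting point on a circle does not matter, since $\tau$ kills supercommutators.

Both bracketings of a triple composite equal the map given by the same recipe for a stack of three matchings. This uses only associativity of $B$, commutativity of $\Lambda$, and coherence of the symmetry of supermodules. For the same reason juxtaposition is a tensor product, and crossings labelled by $1$ form a symmetry. Cups and caps labelled by $1$ make $\downarrow$ dual to $\uparrow$. The empty word has endomorphism algebra $\Lambda$, and the trace of $b\in B$, viewed as an endomorphism of $\uparrow$, is $\tau(b)$.

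Let $\cC(B,\tau)$ be the category of superfunctors from $\Diag(B,\tau)^{\mathrm{op}}$ to $R$-supermodules, with even natural transformations. Day convolution makes it a $\otimes$-cocomplete symmetric monoidal category, and the Yoneda embedding is strong symmetric monoidal \cite{IK}. Tensoring the unit with the odd line $\Pi R$ gives a parity structure, for which $\underline\cC(B,\tau)$ is the enriched functor category. In particular $\underline\cC(B,\tau)(1,F)=F(\emptyset)$, and this depends cocontinuously on $F$.
\end{constr}

\begin{rem}
This is the free compact closed category of \cite{KL} in enriched form, or the oriented Brauer supercategory of $B$ \cite{MS,SS}, with loops evaluated by $\tau$. For the Clifford algebra and $\tau=0$ it is the category of \cite{BCK}. What matters below is that $\Lambda$ may have an odd part.
\end{rem}

Let $\mathrm{Cl}=R\oplus R\iota$, with $\iota$ odd and $\iota^2=1$. For a quiver $\Gamma$ take
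\[
B_\Gamma=A^{\mathrm{op}}\otimes\mathrm{Cl},\qquad\Lambda=\ext\cN,\qquad\tau(w\otimes1)=0,\qquad\tau(w\otimes\iota)=|w|.
\]
The map $\tau$ is even. It kills all even elements, and it kills odd supercommutators because $|uv|=|vu|$. Put $\cC_\Gamma=\cC(B_\Gamma,\tau)$. Let $c$ be the object represented by $\uparrow$, and $c_i$ the image of its idempotent $e_i$. Each $c_i$ is a summand of a dualisable object, hence dualisable, and $\iota$ restricts to an odd involution of it. So we have a triple $(\cC_\Gamma,c,\iota)$. We write $B_0$ and $(\cC_0,c,\iota)$ for the result of applying this to the quiver with the same vertices as $\Gamma$ and no arrows.

\begin{thm}\label{thm:iso}
For every quiver $\Gamma$, the odd trace of the triple $(\cC_0,c,\iota)$ is an isomorphism
\[
\otr:\ext\cN\longrightarrow\underline{\cC}_0(1,S\widetilde h^\vee).
\]
\end{thm}
\begin{proof}
First work in $\cC_\Gamma$. Each arrow $a\in B_\Gamma$ is an even map $c_{s(a)}\to c_{t(a)}$ commuting with $\iota$. Together these maps define $\widetilde h^\vee\to1$, and hence a map of monoids $\cO\to1$ that sends $\hat w$ to $w$. The composite
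\[
\ext\cN\xrightarrow{\ \otr\ }\underline\cC_\Gamma(1,\cO)\longrightarrow\underline\cC_\Gamma(1,1)=\ext\cN
\]
is an algebra map sending $|w|$ to $\tau(w\otimes\iota)=|w|$. It is the identity, so $\otr$ is injective for $\cC_\Gamma$.

The inclusion $B_0\subset B_\Gamma$ induces a symmetric monoidal superfunctor of diagram categories. It extends to a cocontinuous strong symmetric monoidal superfunctor $\underline\cC_0\to\underline\cC_\Gamma$ \cite{IK}, which preserves $c_i$ and $\iota$. This functor therefore carries $\cO$ to $\cO$ and $\otr$ to $\otr$. Thus $\otr$ is injective for $\cC_0$ too.

For surjectivity, note that $h_a^\vee$ is a summand of $c\otimes c^\vee$. Hence $\cO$ is a quotient of a direct sum of objects $(c\otimes c^\vee)^{\otimes n}$, one for each $n$-tuple of arrows. Evaluation at $\emptyset$ preserves colimits, so $\underline\cC_0(1,\cO)$ is spanned by the images of labelled matchings $\emptyset\to(\uparrow\downarrow)^n$, multiplied by products of the scalars $|e_i|=\otr|e_i|$. Such a matching is a permutation of the $n$ factors. Up to sign, its image is a product of traces, one for each cycle, of words in the matrices $\hat a$, $\hat e_i$ and $\iota$. Since $\iota$ commutes with the other letters and $\iota^2=1$, each trace equals $\tr(\hat w)=0$ or $\tr(\hat w\iota)=\otr|w|$ for some $w\in A$.
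\end{proof}

\section{IBL algebra structure: the general criterion}\label{sec:criterion}

\begin{defn}\label{def:adm}
Given a necklace datum and arrows $a,b$, write $\db{a,b}=p\otimes q$ and put
\begin{align*}
\sC_0(a,b)&=\db{p,q}+g_a\otimes X_{f_a}(b)+X_{f_b}(a)\otimes g_b&&\in A\otimes A,\\
\sC_1(a,b)&=\mu(p)\otimes q+p\otimes\mu(q)-f_a\otimes\db{g_a,b}-f_b\otimes\db{a,g_b}&&\in\cN\otimes A\otimes A,\\
\sI_0(a)&=X_{f_a}(g_a)&&\in A,\\
\sI_2(a)&=\delta(f_a)\otimes g_a-f_a\wedge\mu(g_a)&&\in\ext^2\cN\otimes A.
\end{align*}
In $p\otimes\mu(q)$ the factor in $\cN$ is moved to the front. The datum is \textbf{admissible} if $\sJ,\sC_0,\sC_1,\sI_0,\sI_2$ all vanish on arrows.
\end{defn}

The conditions for $(a,b)$ and $(b,a)$ are equivalent. If the diagonal term is zero, admissibility says that the double bracket is Poisson, that $\db{p,q}=0$, and that $\mu(p)\otimes q+p\otimes\mu(q)=0$.

Let $\Gamma^+$ be obtained from $\Gamma$ by adding three arrows $i\to j$ for each ordered pair of vertices. We extend a datum to $\Gamma^+$ by making the new arrows \textit{inert}: their diagonal terms and all their double brackets are zero.

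\begin{thm}\label{thm:main}
For a necklace datum on a quiver $\Gamma$, the following are equivalent.
\begin{enumerate}[(1)]
\item The datum is admissible.
\item $\tD$ is a BV operator on $S\widetilde h^\vee$ for every triple $(\cC,c,\iota)$.
\item $\tD$ is a BV operator on $S\widetilde h^\vee$ for the triple $(\cC_0,c,\iota)$.
\item The operations $\br,\delta$ for $\Gamma^+$ form an IBL algebra.
\end{enumerate}
In this case $(\cN,\br,\delta)$ is an IBL algebra for $\Gamma$ itself, and $\otr$ is a map of BV algebras for every triple. For $\cC_0$ it is an isomorphism of BV algebras.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem:square}
For any datum, any triple and all arrows $a,b,d$, the operator $\tD$ satisfies
\begin{align*}
\Phi^1(\hat a)&=\widehat{\sI_2(a)}-2\,\widehat{\sI_0(a)},\\
\Phi^2(\hat a_1,\hat b_2)&=-2\,\widehat{\sC_0(a,b)}-\widehat{\sC_1(a,b)}\,\Omega_{12},\\
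\Phi^3(\hat a_1,\hat b_2,\hat d_3)&=\widehat{\sJ(a,b,d)}\,\Omega_{12}\Omega_{23}+\widehat{\sJ(a,d,b)}_{132}\,\Omega_{13}\Omega_{32}.
\end{align*}
\end{lem}
\begin{proof}
We use Lemmas \ref{lem:omega} and \ref{lem:calc} and Theorem \ref{thm:intertwine} throughout. Since $\otr f_a$ is odd,
\begin{align*}
\tD^2\hat a&=-\tD(\otr f_a)\,\widehat{g_a}+\otr(f_a)\,\tD\widehat{g_a}-\{\otr f_a,\widehat{g_a}\}\\
&=\otr(\delta f_a)\,\widehat{g_a}-\otr(f_a)\,\widehat{\mu(g_a)}-2\widehat{X_{f_a}(g_a)},
\end{align*}
which is the first formula. By \eqref{eq:phi}, the second is the sum of
\begin{align*}
\tD(\hat p_1\hat q_2\Omega_{12})&=-\big(\widehat{\mu(p)}_1\hat q_2+\hat p_1\widehat{\mu(q)}_2\big)\Omega_{12}-2\widehat{\db{p,q}},\\
\{\tD\hat a_1,\hat b_2\}&=\otr(f_a)\,\widehat{\db{g_a,b}}\,\Omega_{12}-2(\widehat{g_a})_1\widehat{X_{f_a}(b)}_2,\\
\{\hat a_1,\tD\hat b_2\}&=\otr(f_b)\,\widehat{\db{a,g_b}}\,\Omega_{12}-2\widehat{X_{f_b}(a)}_1(\widehat{g_b})_2.
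\end{align*}
For the third, the Leibniz rule and the antisymmetry of $\db{b,d}$ and $\Omega_{23}$ give
\[
\{\hat a_1,\{\hat b_2,\hat d_3\}\}=\widehat{T(a,b,d)}\,\Omega_{12}\Omega_{23}+\widehat{T(a,d,b)}_{132}\,\Omega_{13}\Omega_{32}.
\]
Now sum over cyclic permutations, which leave both products of $\Omega$'s unchanged.
\end{proof}

\begin{lem}\label{lem:probe}
Suppose that a datum on $\Gamma$ is extended to a quiver $\Gamma'\supset\Gamma$. Suppose that for all arrows $a,b,d$ of $\Gamma$ there are distinct arrows $u,v,w$ outside $\Gamma$ such that $au,bv,dw$ are closed paths, and such that each of $u,v,w$ has zero diagonal term and zero double bracket with the other two and with all arrows of $\Gamma$. Then, for the operations on $\Gamma'$ and the expressions on arrows of $\Gamma$:
\begin{itemize}
\item the Jacobi identity implies $\sJ=0$;
\item the cocycle condition implies $\sC_0=\sC_1=0$;
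\item involutivity and coJacobi imply $\sI_0=\sI_2=0$.
\end{itemize}
\end{lem}
\begin{proof}
A cyclic path in which a marked arrow occurs exactly once can be cut open there without ambiguity. We use this to recover tensors from their closures.

If $\db{b,d}=p\otimes q$, then $\br(|bv|,|dw|)=|pvqw|$. The part of $\br(|au|,|pvqw|)$ in which $u,v,w$ occur in this cyclic order is $|\db{a,p}'u\db{a,p}''vqw|$. So the corresponding part of the Jacobiator is the image of $\sJ(a,b,d)$ under $x\otimes y\otimes z\mapsto|xuyvzw|$. This map is injective on paths of $\Gamma$ with the relevant endpoints, which proves the first claim.

For the others, work with $\Gamma'$ in $\cC_0$. On matrices built from $\Gamma$, the operator $\tD$ commutes with right multiplication by $\hat u\iota$, by $\hat v\iota$ and by $(\hat u\iota)_1(\hat v\iota)_2$. Theorem \ref{thm:intertwine} therefore gives
\[
\otr\Phi^1(|au|)=\tr\big(\Phi^1(\hat a)\,\hat u\iota\big),\qquad
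\otr\Phi^2(|au|,|bv|)=\tr_1\tr_2\big(\Phi^2(\hat a_1,\hat b_2)(\hat u\iota)_1(\hat v\iota)_2\big).
\]
The first trace sends $\hat x$ to $\otr|xu|$. The second sends $\hat x_1\hat y_2$ to $\otr(|xu|\wedge|yv|)$. Since $\Omega_{12}\iota_1\iota_2=(\iota_1+\iota_2)P_{12}$, it sends $\hat x_1\hat y_2\Omega_{12}$ to $2\otr|xuyv|$. Substitute Lemma \ref{lem:square} and cancel $\otr$ using Theorem \ref{thm:iso}. We find that $\sI_0$ and $\sI_2$ can be read off from the components of $\Phi^1(|au|)$ of exterior degree $1$ and $3$. Likewise $\sC_0$ and $\sC_1$ can be read off from the terms of $\Phi^2(|au|,|bv|)$ in which $u,v$ lie on different cyclic paths and on the same one, respectively. The claims now follow from \S\ref{sec:koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:square} and \S\ref{sec:koszul} show that (1) implies (2), and (3) is a special case of (2). Assume (3), and pass to $\Gamma^+$. The maps $\Phi^n$ still vanish on arrows of $\Gamma$. By Lemma \ref{lem:square} they also vanish when some argument is inert. Hence $\tD^2=0$ for $\Gamma^+$, and Theorems \ref{thm:intertwine} and \ref{thm:iso} give $\Delta^2=0$, which is (4). Lemma \ref{lem:probe} shows that (4) implies (1). The last assertions follow from Theorems \ref{thm:intertwine} and \ref{thm:iso} applied to $\Gamma$.
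\end{proof}

\section{All local modifications of the necklace Lie bialgebra}\label{sec:local}
Let $\Gamma_{\mathrm{loc}}$ be the quiver with two vertices and two arrows, $a:1\to2$ and $b:2\to1$. A necklace datum on $\Gamma_{\mathrm{loc}}$ induces one on every double quiver $\overline Q$. For each arrow of $Q$, substitute that arrow, its double and its endpoints for $a,b,1,2$, and let arrows from different pairs have double bracket zero. We call such data \textit{local}. Those of Example \ref{ex:pm} are of this form.

If the datum on $\Gamma_{\mathrm{loc}}$ is admissible, then so is the induced one. Indeed, the five expressions vanish trivially when their arguments involve different pairs, and on a single pair they are obtained by substitution.

\subsection{Three families}
\begin{prop}\label{prop:exist}
The following data on $\Gamma_{\mathrm{loc}}$ are admissible, for all $\alpha,\beta,\gamma,\kappa\in R$ with $\beta^2=\alpha\gamma$. Values that are neither listed nor forced by antisymmetry are zero.
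\begin{enumerate}[(i)]
\item $\db{a,b}=\alpha\,e_2\otimes e_1+\beta\,(ba\otimes e_1+e_2\otimes ab)+\gamma\,ba\otimes ab$, with $\mu(b)=|e_2-e_1|\otimes(\beta b+\gamma\,bab)$.
\item $\db{a,a}=\kappa\,(aba\otimes a-a\otimes aba)$, with $\mu(a)=\kappa\,|ab|\otimes a$.
\item $\db{b,b}=\kappa\,(bab\otimes b-b\otimes bab)$, with $\mu(b)=\kappa\,|ab|\otimes b$.
\end{enumerate}
If the diagonal term is replaced by zero, then the only expressions of Definition \ref{def:adm} that can fail to vanish are, up to symmetry and in the respective cases,
\begin{equation}\label{eq:defect}
\begin{gathered}
\sC_1(a,b)=\beta\,|e_2-e_1|\otimes\db{a,b},\\
\sC_1(a,a)=-\kappa\,|ab|\otimes\db{a,a},\qquad\sC_1(b,b)=-\kappa\,|ab|\otimes\db{b,b}.
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
(i) The ring $\mathbb Z[\frac12][\alpha,\beta,\gamma]/(\beta^2-\alpha\gamma)$ embeds in $\mathbb Z[\frac12][\lambda,\nu]$ by $(\alpha,\beta,\gamma)=(\lambda^2,\lambda\nu,\nu^2)$, so we may assume that the parameters have this form. Put
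\[
p=\lambda e_2+\nu\,ba,\qquad q=\lambda e_1+\nu\,ab,\qquad\varepsilon=|e_2-e_1|.
\]
Then $\db{a,b}=p\otimes q$ and $\mu(b)=\nu\varepsilon\otimes bq$. We have $ap=qa$, $pb=bq$ and $|p|-|q|=\lambda\varepsilon$, together with
\[
\db{a,p}=\nu\,p\otimes qa,\qquad\db{a,q}=\nu\,ap\otimes q,\qquad\db{b,q}=-\nu\,q\otimes pb.
\]
Hence $\sJ(a,a,b)=\nu\,p\otimes(qa-ap)\otimes q=0$. Exchanging $a$ with $b$ only changes the sign of the double bracket, so $\sJ(b,b,a)=0$. The other values of $\sJ$ on arrows are cyclic permutations of these or trivially zero. Next,
\[
\db{p,q}=\nu^2(ap\otimes bq-qa\otimes pb)=0,
\]
and $X_\varepsilon=0$. So $\sC_0$ and $\sI_0$ vanish, with or without the diagonal term. By \eqref{eq:mu},
\[
\mu(p)=-\nu|q|\otimes p+\nu\varepsilon\otimes(p^2-\lambda p),\qquad
\mu(q)=\nu|p|\otimes q+\nu\varepsilon\otimes(q^2-\lambda q).
\]
The second summands come from the diagonal term, and omitting them gives the first formula of \eqref{eq:defect}. Keeping them, we get
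\[
\mu(p)\otimes q+p\otimes\mu(q)=\nu\varepsilon\otimes(p^2\otimes q+p\otimes q^2-\lambda\,p\otimes q)=\nu\varepsilon\otimes\db{a,bq},
\]
so $\sC_1(a,b)=0$. The tensor $\db{b,bq}=-\nu\,bq\otimes bq$ is symmetric, so $\db{bq,b}+\db{b,bq}=0$ and $\sC_1(b,b)=0$. Finally $\mu(bq)=2\nu\varepsilon\otimes bq^2$ and $\delta\varepsilon=0$, so $\sI_2(b)=0$. The expressions $\sC_1(a,a)$ and $\sI_2(a)$ are trivially zero.

(ii) All five expressions are homogeneous in $\kappa$, so take $\kappa=1$. The arrow $b$ is inert. With $w_n=(ab)^na$ we have
\[
\db{w_0,w_0}=w_1\otimes w_0-w_0\otimes w_1,\qquad\db{w_0,w_1}=\db{w_1,w_0}=w_2\otimes w_0-w_0\otimes w_2.
\]
Thus
\[
T(a,a,a)=w_2\otimes w_0\otimes w_0-w_0\otimes w_2\otimes w_0-w_1\otimes w_0\otimes w_1+w_0\otimes w_1\otimes w_1,
\]
whose cyclic sum is zero. Also $X_{|ab|}(a)=w_1bw_0-w_0bw_1=0$, so $X_{|ab|}=0$. It follows that $\sI_0=0$ and $\sC_0(a,a)=\db{w_1,w_0}-\db{w_0,w_1}=0$.

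Without the diagonal term, $\mu(w_1)=|abab|\otimes w_0-|ab|\otimes w_1$, which gives the second formula of \eqref{eq:defect}. The diagonal term adds $2|ab|\otimes w_1$ to $\mu(w_1)$ and $|ab|\otimes w_0$ to $\mu(w_0)$. Hence $\sC_1(a,a)=(-1+3-2)\,|ab|\otimes\db{a,a}=0$. Both terms of $\sI_2(a)$ contain the factor $|ab|\wedge|ab|=0$.

Case (iii) follows by exchanging $a$ and $b$.
\end{proof}

\begin{rem}
Taking $\beta=0$ in \eqref{eq:defect} shows that the data of Example \ref{ex:pm} are admissible. Theorem \ref{thm:main} thus contains the IBL axioms for $(\br^\pm,\delta^\pm)$, the equations $(\tD^\pm)^2=0$ and the intertwining theorem of \cite[\S4]{Per}.
\end{rem}

\subsection{The classification}
\begin{thm}\label{thm:class}
Let $R$ be a field. For a double bracket on $\Gamma_{\mathrm{loc}}$, the following are equivalent.
\begin{enumerate}[(1)]
\item The induced bracket $\br$ is a Lie bracket for every double quiver.
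\item The double bracket is Poisson.
\item It is one of the double brackets in Proposition \ref{prop:exist}.
\item For some diagonal term on $\Gamma_{\mathrm{loc}}$, the induced operations form an IBL algebra for every double quiver, and $\tD$ is a BV operator for every triple.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop:exist} and Theorem \ref{thm:main} show that (3) implies (4), which implies (1). To deduce (2) from (1), apply Lemma \ref{lem:probe} with zero diagonal term to the double of a quiver with four parallel arrows, taking $u,v,w$ from the three additional pairs. It remains to deduce (3) from (2). We may assume that $R$ is algebraically closed.

\textit{Step 1: polynomial notation.} The element $z=ab+ba$ is central, and each $e_iAe_j$ is free of rank one over $R[z]$. Let $z_i$ be multiplication by $z$ in the $i$th tensor factor. For a polynomial $F$ in two variables write $F_{ij}=F(z_i,z_j)$ and $F=F_{12}$. Every double bracket has the form
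\[
\db{a,b}=F\,e_2\otimes e_1,\qquad\db{a,a}=G\,a\otimes a,\qquad\db{b,b}=H\,b\otimes b,
\]
with $G,H$ antisymmetric. For $x=ab$, the Leibniz rules give $\db{a,x}=M\,a\otimes e_1$ and $\db{x,x}=(z_1-z_2)K\,e_1\otimes e_1$, where
\[
M=F+z_2G,\qquad(z_1-z_2)K=z_1F-z_2F_{21}+z_1z_2(G+H).
\]
The polynomial $K$ is symmetric. Define a polynomial $U$ by
\[
(z_1-z_2)U=F-F_{21}+z_2G+z_1H;
\]
this is possible because the right hand side vanishes when $z_1=z_2$. Exchanging $a$ and $b$ gives another double Poisson bracket, with $(F^*,G^*,H^*)=(-F_{21},H,G)$. From the definitions,
\begin{equation}\label{eq:linear}
K-M=z_2U,\qquad U^*=U_{21},\qquad U^*-U=G-H,\qquad K-K^*=F+F_{21}.
\end{equation}
We shall also use that $(z_1-z_2)\db{w,\phi(x)}=(\phi(z_1)-\phi(z_2))\db{w,x}$ for any $w\in A$ and any polynomial $\phi$.

\textit{Step 2: the equation $\sJ(x,x,x)=0$.} This is the one-variable problem of \cite[Prop.\ A.1]{Pow}. We have $T(x,x,x)=K_{12}\big((z_1-z_3)K_{13}-(z_2-z_3)K_{23}\big)e_1^{\otimes3}$, so the equation is
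\[
(z_2-z_3)K_{12}K_{13}+(z_3-z_1)K_{12}K_{23}+(z_1-z_2)K_{13}K_{23}=0.
\]
If $K\neq0$ has degree $n$ in $z_1$, the first term has degree $2n$ in $z_1$ and the others have degree $n+1$. So $n\leq1$, and $K=\alpha+\beta(z_1+z_2)+\gamma z_1z_2$. The coefficient of $z_1^2$ in the equation is $(z_2-z_3)(\beta^2-\alpha\gamma)$. Hence $K=\ell_1\ell_2$, where $\ell_i=\ell(z_i)$ for a polynomial $\ell$ of degree $\leq1$, possibly zero. In the same way $K^*=\ell_1^*\ell_2^*$.

\textit{Step 3: the equation $\sJ(a,x,x)=0$.} The three terms of \eqref{eq:J} are multiples of $a\otimes e_1\otimes e_1$, with coefficients
\[
\ell_3(\ell_1+\ell_2-\ell_3)M_{12},\qquad\ell_2\ell_3(M_{13}-M_{12}),\qquad\ell_1\ell_3(M_{32}-M_{12})-M_{13}M_{32}.
\]
Their sum is $\ell_3^2(K-M)_{12}-(K-M)_{13}(K-M)_{32}$. By \eqref{eq:linear}, the equation becomes
\[
z_3U_{13}U_{32}=\ell_3^2\,U_{12}.
\]
Suppose $U\neq0$. Setting $z_3=0$ gives $\ell(0)=0$. So $K=\kappa z_1z_2$ and $U_{13}U_{32}=\kappa z_3U_{12}$, with $\kappa\neq0$. Comparing highest and lowest total degrees shows that $U$ is homogeneous of degree one. As $z_3$ divides $U_{13}$ or $U_{32}$, we conclude that
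\begin{equation}\label{eq:alt}
U\neq0\quad\Longrightarrow\quad K=\kappa z_1z_2\ \text{ and }\ U\in\{\kappa z_1,\kappa z_2\}\ \text{ for some }\kappa\neq0.
\end{equation}

\textit{Step 4: conclusion.} Suppose first that $U=0$. Then \eqref{eq:linear} gives $U^*=0$, $G=H$, $K=M$ and $K^*=M^*$. Hence
\[
K+K^*=F-F_{21}+2z_2G=(z_2-z_1)G.
\]
Setting $z_1=z_2$ gives $(\ell^*)^2=-\ell^2$, so $K^*=-K$. Therefore $G=H=0$ and $F=K=\ell_1\ell_2$. This is family (i).

Now suppose $U\neq0$. After exchanging $a$ and $b$ if necessary, $U=\kappa z_2$ and $U^*=\kappa z_1$. Applying \eqref{eq:alt} to both brackets gives $K=K^*=\kappa z_1z_2$. By \eqref{eq:linear}, $F$ is antisymmetric and
\[
F+z_2G=\kappa z_2(z_1-z_2).
\]
Adding to this the same equation with $z_1,z_2$ exchanged gives $G=\kappa(z_1-z_2)$, and then $F=0$. Finally $H=G-(U^*-U)=0$. This is family (ii), or (iii) if we made the exchange.
\end{proof}

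We can now prove the uniqueness suggested in \cite{Per}. We do not assume involutivity, nor that the two operations come from the same double bracket.

\begin{thm}\label{thm:unique}
Let $R$ be a field and let $D,D'$ be nonzero double brackets on $\Gamma_{\mathrm{loc}}$. Let $\br$ be induced by $D$, and let $\delta$ be induced by $D'$ with zero diagonal term. Then $(\cN,\br,\delta)$ is a Lie bialgebra for every double quiver if and only if $(\br,\delta)$ equals $(\kappa\,\br^-,\kappa'\delta^-)$ or $(\kappa\,\br^+,\kappa'\delta^+)$ for some $\kappa,\kappa'\in R^\times$.
\end{thm}
\begin{proof}
Only necessity remains to be shown. We first prove that $D'$ is proportional to $D$. Take a double quiver containing two disjoint copies of $\Gamma_{\mathrm{loc}}$. Choose arrows $x,y$ in the first and $x',y'$ in the second, and form cyclic paths
\[
f=|x\,u\,x'u'|,\qquad g=|y\,w\,y'w'|,
\]
with $u,u',w,w'$ taken from four further pairs. Write $p\otimes q=D(x,y)$ and $p'\otimes q'=D(x',y')$, and mark the corresponding values of $D'$ by a tilde. Then
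\[
\br(f,g)=|p\,u\,x'u'q\,w\,y'w'|+|p'u'x\,u\,q'w'y\,w|.
\]
In the cocycle identity, consider the terms in which $u',w$ lie on one cyclic path and $u,w'$ on the other. There are none in $\mathrm{ad}_f\delta(g)$, where $u,u'$ stay together, or in $\mathrm{ad}_g\delta(f)$, where $w,w'$ stay together. By \eqref{eq:delta}, those in $\delta\,\br(f,g)$ add up to
\[
|u'q\,w\,\tilde p'|\wedge|w'p\,u\,\tilde q'|-|u'\tilde q\,w\,p'|\wedge|w'\tilde p\,u\,q'|.
\]
Hence $D(x,y)\otimes D'(x',y')=D'(x,y)\otimes D(x',y')$ for all choices, and $D'$ is a multiple of $D$.

Rescaling $\delta$, we may assume $D'=D$. By Theorem \ref{thm:class}, $D$ belongs to one of the three families. Lemma \ref{lem:probe}, applied as in the proof of that theorem, gives $\sC_1=0$. Now \eqref{eq:defect} excludes (ii) and (iii), and forces $\beta=0$ in (i). Then $\alpha\gamma=0$, which leaves exactly the two stated cases.
\end{proof}

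\begin{rem}
The diagonal term in family (i) vanishes on loops. It also vanishes modulo the constant paths, which are central and killed by $\delta$. So for one-vertex quivers, and for any quiver after dividing out the constant paths, uniqueness fails. There the two known structures lie on a conic of IBL structures with no diagonal term.
\end{rem}

\section{The double Jacobi identity is not enough}\label{sec:counter}
Theorem \ref{thm:class} suggests that every double Poisson bracket might be admissible for a suitable diagonal term. This fails in general.

Let $\Bbbk$ be a field of characteristic not $2$. Let $R$ be the commutative $\Bbbk$-algebra with basis $1,\epsilon_1,\dots,\epsilon_4,\eta_1,\dots,\eta_4,\sigma$, in which $\epsilon_i\eta_i=\sigma$ for each $i$ and all other products of basis elements different from $1$ are zero. On $A=R\langle x,y,z,v\rangle$ define a double bracket by
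\begin{equation}\label{eq:example}
\begin{aligned}
\db{z,y}&=-\epsilon_1\,1\otimes1+\epsilon_4\,x\otimes1,&\qquad\db{v,x}&=\eta_1\,z\otimes xy+\eta_4\,z\otimes y,\\
\db{x,z}&=\epsilon_2\,xy\otimes1,&\db{v,y}&=\eta_2\,1\otimes z,\\
\db{x,y}&=\epsilon_3\,z\otimes1,&\db{v,z}&=\eta_3\,x\otimes y,
\end{aligned}
\end{equation}
and $\db{a,a}=0$ for each generator $a$.

\begin{thm}\label{thm:counter}
The double bracket \eqref{eq:example} is Poisson, but no diagonal term makes it admissible.
\end{thm}
\begin{proof}
Since $\epsilon_i\epsilon_j=\eta_i\eta_j=0$, we only need to check $\sJ(v,a,b)$ for $a,b\in\{x,y,z\}$. Writing $\db{v,a}=a'\otimes a''$, we have
\[
\sJ(v,a,b)=\db{v,\db{a,b}'}\otimes\db{a,b}''-b'\otimes\db{a,b''}-\db{a',b}'\otimes a''\otimes\db{a',b}''.
\]
The table lists all nonzero contributions, each to be multiplied by $\sigma$, according to the product $\epsilon_i\eta_i$ from which they arise.
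\[
\begin{array}{c|cccc}
(a,b)&i=1&i=2&i=3&i=4\\\hline
(x,y)&1\otimes xy\otimes1&-1\otimes xy\otimes1&x\otimes y\otimes1&-x\otimes y\otimes1\\
(x,z)&0&x\otimes z\otimes1&-x\otimes z\otimes1&0\\
(z,x)&z\otimes x\otimes1&0&0&-z\otimes x\otimes1\\
(z,y)&0&0&-z\otimes y\otimes1&z\otimes y\otimes1
\end{array}
\]
Every row sums to zero, so the double bracket is Poisson.

Suppose that some diagonal term is admissible. On generators write it as $\mu(a)=\sum_ff\otimes Y_f(a)$, where $f$ runs over cyclic words and each $Y_f$ is a derivation of $A$. Let $[w]\in R$ be the constant term of $w\in A$, and put
\[
L=\sum_f[X_fY_f(v)],\qquad L'=\sum_f[Y_fX_f(v)].
\]
The condition $\sI_0(v)=0$ gives $L=0$. For any derivation $Z$ we have $[Z(w)]=\sum_aw_a[Z(a)]$, where $w_a$ is the coefficient of the generator $a$ in $w$. If $f$ does not have length one, then $X_f$ takes values without constant term. In that case $X_f(v)$ has no linear term either, because no $\db{a,v}$ contains $1\otimes1$. So only the words $f=|a|$ of length one contribute to $L$ and $L'$.

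Take the coefficient of $1\otimes a$ in $\sC_0(a,v)$ and sum over all generators $a$. The last two terms of $\sC_0$ contribute $L'$ and $L$. The first term is $-\db{a'',a'}$. For $a=x$ it is
\[
-\eta_1\db{xy,z}-\eta_4\db{y,z}=-\sigma\,1\otimes x+\sigma\,1\otimes x=0.
\]
For $a=y$ and $a=v$ it is zero, and for $a=z$ it is $-\eta_3\db{y,x}=\sigma\,1\otimes z$. Therefore
\begin{equation}\label{eq:anomaly}
\sigma+L+L'=0.
\end{equation}

Next take the coefficient of $|a|\otimes1\otimes1$ in $\sC_1(a,v)$, with $p\otimes q=\db{a,v}$. Pairs of letters contribute nothing to $\mu(p)\otimes q+p\otimes\mu(q)$: the only word of length two is $xy$, it comes with $\eta_1$, and $\eta_1\db{x,y}=0$. The first two terms of $\sC_1$ thus give
\[
[Y_{|a|}(p)][q]+[p][Y_{|a|}(q)]=[Y_{|a|}X_{|a|}(v)].
\]
The third gives zero, again because no double bracket with $v$ contains $1\otimes1$. The fourth gives $-[X_{|a|}Y_{|a|}(v)]$. Summing over $a$, we get $L'=L=0$. Then \eqref{eq:anomaly} says that $\sigma=0$, a contradiction.
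\end{proof}

\begin{thebibliography}{ANPS}
\bibitem[AKKN]{AKKN} A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef. The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera. arXiv:1804.09566.
\bibitem[ANPS]{ANPS} A.~Alekseev, F.~Naef, J.~Pulmann and P.~\v Severa. Batalin-Vilkovisky structures on moduli spaces of flat connections. \textit{Adv.\ Math.} 443, 2024.
\bibitem[Bar]{Bar} S.~Barannikov. Matrix De Rham complex and quantum A-infinity algebras. \textit{Lett.\ Math.\ Phys.} 104, 2014.
\bibitem[BLB]{BLB} R.~Bocklandt and L.~Le Bruyn. Necklace Lie algebras and noncommutative symplectic geometry. \textit{Math.\ Z.} 240, 2002.
\bibitem[BCK]{BCK} J.~Brundan, J.~Comes and J.~R.~Kujawa. A basis theorem for the degenerate affine oriented Brauer-Clifford supercategory. arXiv:1706.09999.
\bibitem[BE]{BE} J.~Brundan and A.~P.~Ellis. Monoidal supercategories. \textit{Comm.\ Math.\ Phys.} 351, 2017.
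\bibitem[Fai]{Fai} M.~Fairon. Double quasi-Poisson brackets: fusion and new examples. arXiv:1905.11273.
\bibitem[Gin]{Gin} V.~Ginzburg. Non-commutative symplectic geometry, quiver varieties, and operads. \textit{Math.\ Res.\ Lett.} 8, 2001.
\bibitem[IK]{IK} G.~B.~Im and G.~M.~Kelly. A universal property of the convolution monoidal structure. \textit{J.\ Pure Appl.\ Algebra} 43, 1986.
\bibitem[KL]{KL} G.~M.~Kelly and M.~L.~Laplaza. Coherence for compact closed categories. \textit{J.\ Pure Appl.\ Algebra} 19, 1980.
\bibitem[Kos]{Kos} J.-L.~Koszul. Crochet de Schouten-Nijenhuis et cohomologie. \textit{Ast\'erisque}, hors s\'erie, 1985.
\bibitem[MS]{MS} A.~McSween and A.~Savage. Affine oriented Frobenius Brauer categories. arXiv:2101.04582.
\bibitem[Per]{Per} N.~Perry. Quartic BV structures in supercategories and modified necklace Lie bialgebras. arXiv:2509.07975.
\bibitem[PP]{PP} N.~Perry and J.~Pulmann. Graded necklace Lie bialgebras and Batalin-Vilkovisky formalism. arXiv:2406.15266.
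\bibitem[Pow]{Pow} G.~Powell. On double Poisson structures on commutative algebras. arXiv:1603.07553.
\bibitem[SS]{SS} S.~Samchuck-Schnarch and A.~Savage. Diagrammatics for real supergroups. arXiv:2301.01414.
\bibitem[Sch]{Sch} T.~Schedler. A Hopf algebra quantizing a necklace Lie algebra canonically associated to a quiver. \textit{Int.\ Math.\ Res.\ Not.}, 2005.
\bibitem[Tan]{Tan} T.~Taniguchi. Non-commutative divergence and the Turaev cobracket. arXiv:2403.16566.
\bibitem[VdB]{VdB} M.~Van den Bergh. Double Poisson algebras. \textit{Trans.\ Amer.\ Math.\ Soc.} 360, 2008.
\end{thebibliography}
\end{document}
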